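\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathcal B}
\newcommand{\MM}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\XX}{\mathcal X}
\newcommand{\ram}{\mathfrak r}
\newcommand{\sym}{\operatorname{sym}^2}
\newcommand{\Dpm}{\mathscr D^{\pm}_{K,h}(\phi)}
\newcommand{\Npm}{\mathscr N^{\pm}_{K,h}(\phi)}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\title[Low-lying zeros of cusp forms of large weight]{Low-lying zeros of cusp forms of large weight:\\ removing the harmonic weights and the Riemann Hypothesis}
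\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Devin, Fiorilli and S\"odergren expanded, to all orders, the harmonically weighted $1$-level density of cusp forms of level $1$, large weight and fixed sign. They assumed the Riemann Hypothesis for Dirichlet $L$-functions. We obtain such an expansion without the weights and without this hypothesis, for Fourier support in $(-\frac74,\frac74)$, using the recent zero-free half-plane $\Re(s)>\frac78$. Under their hypothesis the range becomes $(-\frac{11}6,\frac{11}6)$. With harmonic weights we obtain unconditionally the full expansion in $(-\frac{20}{11},\frac{20}{11})$, and the Katz--Sarnak main term in $(-\frac{36}{19},\frac{36}{19})$.
\end{abstract}

\maketitle

\section{Introduction}

According to Katz and Sarnak \cite{KS}, the zeros near the central point in a family of $L$-functions should behave like the eigenvalues near $1$ of large random matrices from a classical compact group. The $1$-level density separates $SO(\text{even})$ from $SO(\text{odd})$ only when the support of the Fourier transform of the test function leaves $[-1,1]$. For holomorphic cusp forms of level $1$ and large weight, Iwaniec, Luo and Sarnak \cite[Theorem 1.3]{ILS} reached $(-2,2)$. They assumed the Riemann Hypothesis for Dirichlet $L$-functions, for $L(s,f)$ and for $L(s,\sym f)$. Devin, Fiorilli and S\"odergren \cite{DFS1} showed that the first of these hypotheses suffices if the forms are counted with harmonic weights, and they found all lower-order terms. Our aim is to dispense with the weights and with the remaining hypothesis.

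Let $B_k$ be the set of normalized Hecke eigenforms of level $1$ and even weight $k$, with Hecke eigenvalues $\lambda_f(n)$ scaled so that $|\lambda_f(n)|\le\tau(n)$. Put $\omega_f:=\Gamma(k-1)(4\pi)^{1-k}(f,f)^{-1}$ and $\Omega_k:=\sum_{f\in B_k}\omega_f$. For an even Schwartz function $\phi$ with $\widehat\phi$ compactly supported, let
$$D(f):=\sum_{\gamma_f}\phi\Big(\gamma_f\frac{\log (K^2)}{2\pi}\Big),$$
where $\frac12+i\gamma_f$ runs over the non-trivial zeros of $L(s,f)$. We do not assume that $\gamma_f$ is real. Fix a smooth, non-zero function $h\ge0$ with compact support in $\mathbb R_{>0}$, and let $H^\pm(K):=\sum_{k\equiv3\pm1\bmod4}h(\frac{k-1}K)$. The weighted and unweighted densities for the forms of sign $\pm$ are
\begin{align*}
\Dpm&:=\frac1{H^\pm(K)}\sum_{k\equiv3\pm1\bmod4}h\Big(\frac{k-1}K\Big)\frac1{\Omega_k}\sum_{f\in B_k}\omega_fD(f),\\
\Npm&:=\frac1{H^\pm(K)}\sum_{k\equiv3\pm1\bmod4}h\Big(\frac{k-1}K\Big)\frac1{|B_k|}\sum_{f\in B_k}D(f).
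\end{align*}
Both are expected to tend to
$$\int_{\mathbb R}\widehat\phi\cdot\widehat W^\pm=\widehat\phi(0)+\frac{\phi(0)}2\mp\int_1^\infty\widehat\phi.$$
The main theorem of \cite{DFS1} states that, for every $J\ge1$,
\begin{equation}\label{DFS}
\Dpm=\int_{\mathbb R}\widehat\phi\cdot\widehat W^\pm+\sum_{j=1}^J\frac{R_{j,h}\widehat\phi^{(j-1)}(0)\pm S_{j,h}\widehat\phi^{(j-1)}(1)}{(\log K)^j}+O\Big(\frac1{(\log K)^{J+1}}\Big),
\end{equation}
provided that $\operatorname{supp}(\widehat\phi)\subset(-2,2)$ and that the Riemann Hypothesis holds for Dirichlet $L$-functions.

In place of that hypothesis we use the recent theorem \cite[Theorem 1.1]{O} (see also \cite{L1}) that every Dirichlet $L$-function satisfies
\begin{equation}\label{QRH}
L(s,\chi)\ne0\qquad(\Re(s)>\tfrac78).
\end{equation}
This is at present a preprint, and the statements that we call unconditional depend on it. Our main result is the following.

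\begin{theorem}\label{theorem unweighted}
Let $\phi$ be an even Schwartz function and let $J\ge1$. With the constants defined in \eqref{def R} and \eqref{def S}, we have
\begin{equation}\label{main}
\Npm=\int_{\mathbb R}\widehat\phi\cdot\widehat W^\pm+\sum_{j=1}^J\frac{R^*_{j,h}\widehat\phi^{(j-1)}(0)\pm S^*_{j,h}\widehat\phi^{(j-1)}(1)}{(\log K)^j}+O_{\phi,h,J}\Big(\frac1{(\log K)^{J+1}}\Big)
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(i)] $\operatorname{supp}(\widehat\phi)\subset(-\frac74,\frac74)$, unconditionally;
\item[(ii)] $\operatorname{supp}(\widehat\phi)\subset(-\frac{11}6,\frac{11}6)$, under the Riemann Hypothesis for Dirichlet $L$-functions;
\item[(iii)] $\operatorname{supp}(\widehat\phi)\subset(-2,2)$, under the hypothesis in {\rm(ii)} and the Lindel\"of Hypothesis for $L(s,f)$.
\end{enumerate}
\end{theorem}

As in \cite{ILS,KM}, we write $\omega_f^{-1}$ in terms of $L(1,\sym f)$ and split this value into a short sum and a tail. The tail is small on average. However, zeros of $L(s,f)$ off the critical line could make $D(f)$ very large exactly where the tail is not small. We control this by pairing an $L^{6/5}$ estimate for the sum over primes with an $L^6$ estimate for the tail. The first comes from Heath-Brown's identity, which was applied to low-lying zeros in \cite{CDFMS,DPR}. The second comes from a holomorphic analogue of a case of Young's large sieve for symmetric squares \cite{Y}.

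\begin{remark}
Removing the weights changes the lower-order terms. For instance,
$$R^*_{1,h}=R_{1,h}-\sum_p\frac{\log p}{p(p+1)},\qquad S^*_{1,h}=-\gamma+2\frac{\zeta'}{\zeta}(2)-\log(4\pi)+\frac{\int_0^\infty h\cdot\log}{\int_0^\infty h}.$$
The constants $S^*_{j,h}$ come from primes of size about $K^2$, which is the range of the murmurations found in \cite{BBLL}.
\end{remark}

If the harmonic weights are kept, the unconditional range is larger.

\begin{theorem}\label{theorem weighted}
Let $\phi$ be an even Schwartz function. The following statements hold unconditionally.
\begin{enumerate}
\item[(i)] If $\operatorname{supp}(\widehat\phi)\subset(-\frac{20}{11},\frac{20}{11})$, then \eqref{DFS} holds for every $J\ge1$.
\item[(ii)] If $\operatorname{supp}(\widehat\phi)\subset(-\frac{36}{19},\frac{36}{19})$, then, with an absolute constant $A_0$,
$$\Dpm=\int_{\mathbb R}\widehat\phi\cdot\widehat W^\pm+O_{\phi,h}\Big(\frac{(\log\log K)^{A_0}}{\log K}\Big).$$
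\end{enumerate}
\end{theorem}

Part (i) combines \eqref{QRH} with a zero-density estimate, in the spirit of \cite{DFS2}. To obtain (ii) in this way one would need the density exponent $\frac{36}{17}$ in place of Heath-Brown's $\frac{20}9$. We use instead that a non-real character of conductor $q$ matters only for primes of size about $q^2K^2$, rather than for all larger primes. This gains a factor $\log K$. It is then enough to prove a mean value estimate that saves nothing but loses no logarithm (Proposition \ref{proposition mean value}).

The unconditional results of \cite{DFS2,CDFMS} concern families of large level and mixed sign, where there is no transition at $1$. For fixed sign and on average over the level, the support $(-3,3)$ is obtained in \cite{CLM}, under the Riemann Hypothesis for automorphic $L$-functions.

\begin{remark}
\begin{enumerate}
\item We would have liked to prove \eqref{DFS} and \eqref{main} unconditionally in the whole of $(-2,2)$, and we do not achieve this. Nor do we pass the point $2$, for which \cite{ILS} require their Hypothesis S.
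\item A proof of the Riemann Hypothesis for Dirichlet $L$-functions has very recently been announced \cite{L2}. We have not checked it and do not use it. If it is correct, then Theorem \ref{theorem weighted} follows from \cite{DFS1}. Theorem \ref{theorem unweighted} does not, and its part (ii) would become unconditional.
\end{enumerate}
\end{remark}

In Section \ref{section explicit} we separate the density twisted by $\lambda_f(m^2)$ into a main term and a sum over characters. These are studied in Sections \ref{section main} and \ref{section characters}, and the latter contains the proof of Theorem \ref{theorem weighted}(i). Theorem \ref{theorem unweighted} is proved in Section \ref{section weights}, and Theorem \ref{theorem weighted}(ii) in Section \ref{section extended}.

\section{Explicit formula and the Petersson trace formula}\label{section explicit}

Throughout, $K$ is large, $\LL:=\log K$, and $\sigma\in[1,2)$ is fixed with $\operatorname{supp}(\widehat\phi)\subset[-\sigma,\sigma]$. We normalize $h$ so that $\int h=1$. Implied constants may depend on $\phi,h,\sigma,J$ and $\eps$, and the small number $\eps>0$ may change from line to line. We write $\widetilde w$ for the Mellin transform of $w$, and we set
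$$\langle F\rangle:=\frac1{H^\pm(K)}\sum_{k\equiv3\pm1\bmod4}h\Big(\frac{k-1}K\Big)\sum_{f\in B_k}\omega_fF(f),\qquad \|F\|_q:=\langle|F|^q\rangle^{1/q}.$$

Let $\Lambda_f(n)$ be the coefficients of $-L'/L(s,f)$. Thus $\Lambda_f(p^\nu)=(\lambda_f(p^\nu)-\lambda_f(p^{\nu-2}))\log p$, where $\lambda_f(p^{-1})=0$. Put
$$g(y):=\widehat\phi\Big(\frac{\log y}{2\LL}\Big),\qquad \PP(f):=\sum_n\frac{\Lambda_f(n)}{\sqrt n}g(n).$$
For $f\in B_k$ with $k\asymp K$, the explicit formula (see \cite[Section 2]{DFS1}) gives
\begin{equation}\label{explicit}
D(f)=\widehat\phi(0)\frac{\log(k/4\pi)}{\LL}-\frac{\PP(f)}{\LL}+O(K^{-1+\eps}).
\end{equation}
By \cite[Lemma 5.2]{DFS1}, we have $H^\pm(K)=K/4+O_A(K^{-A})$, and the first term in \eqref{explicit} has average $\mathcal G+O(K^{-1})$, where
$$\mathcal G:=\widehat\phi(0)\Big(1+\frac{\int h\cdot\log-\log(4\pi)}{\LL}\Big).$$
Since $\Omega_k=1+O(2^{-k})$, it follows that
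\begin{equation}\label{weighted reduction}
\Dpm=\mathcal G-\LL^{-1}\langle\PP\rangle+O(K^{-1+\eps}).
\end{equation}

\begin{lemma}[{\cite[Corollary 8.2]{ILS}, \cite[Lemma 5.1]{DFS1}}]\label{lemma Bessel}
There is a Schwartz function $\hbar$, depending only on $h$, such that for $x>0$,
\begin{align*}
\frac{4\pi}K\sum_{k\text{ even}}h\Big(\frac{k-1}K\Big)J_{k-1}(x)&=\frac{2\pi}Kh\Big(\frac xK\Big)+O\Big(\frac x{K^4}\Big),\\
\frac{4\pi}K\sum_{k\text{ even}}i^kh\Big(\frac{k-1}K\Big)J_{k-1}(x)&=x^{-\frac12}\Im\Big(e^{ix}\hbar\Big(\frac{K^2}x\Big)\Big)+O\Big(\frac x{K^5}\Big).
\end{align*}
\end{lemma}

Fix a smooth function $V:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$. Let
$$\BB_1(x):=\pm\frac{2\pi}Kh\Big(\frac xK\Big),\qquad \BB_2(x):=\Big(1-V\Big(\frac x{K^{3/2}}\Big)\Big)x^{-\frac12}\Im\Big(e^{ix}\hbar\Big(\frac{K^2}x\Big)\Big).$$
The Petersson formula and Lemma \ref{lemma Bessel} give
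\begin{equation}\label{Petersson}
\langle\lambda_f(m^2)\lambda_f(n)\rangle=1_{n=m^2}+\sum_{c\ge1}\frac{S(m^2,n;c)}c\BB\Big(\frac{4\pi m\sqrt n}c\Big),
\end{equation}
with $\BB(x)=\BB_1(x)+\BB_2(x)+O(xK^{-4})$.

For $\chi\bmod c$ let $G(\chi,a):=\sum_{x\bmod c}\chi(x)e(ax/c)$ and $G(\chi):=G(\chi,1)$. Let $\ram_c(a)$ denote the Ramanujan sum. We define
\begin{align*}
\Delta_\chi[W(y)]&:=\sum_p\frac{\chi(p)\log p}{\sqrt p}g(p)W(p)-1_{\chi\text{ principal}}\int_0^\infty g(y)W(y)\frac{dy}{\sqrt y},\\
E_i(m)&:=\sum_{c\ge1}\frac1{c\varphi(c)}\sum_{\chi\bmod c}G(\overline\chi)G(\overline\chi,m^2)\,\Delta_\chi\Big[\BB_i\Big(\frac{4\pi m\sqrt y}c\Big)\Big]\qquad(i=1,2).
\end{align*}
The main term will be
\begin{multline}\label{def M}
\MM(m):=\frac1{\LL}\sum_p\sum_{\nu\ge1}\frac{\log p}{p^\nu}\big(1_{m=p^{\nu-1}}-1_{m=p^\nu}\big)\widehat\phi\Big(\frac{\nu\log p}{\LL}\Big)\\
\mp\frac1{m\LL}\sum_{c\ge1}\frac{\mu(c)\ram_c(m)}{\varphi(c)}\int_0^\infty h(v)\widehat\phi\Big(1+\frac{\log(cv/4\pi m)}{\LL}\Big)dv.
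\end{multline}

\begin{lemma}\label{lemma twisted}
For $m\le K^{1/3}$ we have
$$-\frac{\langle\lambda_f(m^2)\PP(f)\rangle}{\LL}=\MM(m)-\frac{E_1(m)+E_2(m)}{\LL}+O\big(K^{-\frac13+\eps}+mK^{2\sigma-4}\big).$$
If moreover $mK^\sigma\le K^{2-\eta}$ for a fixed $\eta>0$, then $E_2(m)\ll_\eta K^{-1}$.
\end{lemma}

\begin{proof}
We apply \eqref{Petersson}. The diagonal terms give the first line of \eqref{def M}.

All arguments of $\BB$ that occur are $O(K^{7/3})$, and in this range $\BB(x)\ll K^{-1}\min(1,x/K)\le K^{-1}(x/K)^{1/2+\eps}$. By the Weil bound, the sum over $c$ in \eqref{Petersson} is therefore
$$\ll K^{-\frac32+\eps}(m\sqrt n)^{\frac12}\ll K^{-\frac13+\eps}.$$
This disposes of the off-diagonal terms attached to $p^\nu$ with $\nu\ge2$. For the primes, the error $O(xK^{-4})$ in $\BB$ contributes $\ll mK^{-4}\sum_{p\le K^{2\sigma}}\log p\ll mK^{2\sigma-4}$.

On the support of $\BB_1$ and $\BB_2$ we have $c\ll m\sqrt p/K$, so that $p\nmid c$. Hence
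$$S(m^2,p;c)=\frac1{\varphi(c)}\sum_{\chi\bmod c}G(\overline\chi)G(\overline\chi,m^2)\chi(p).$$
This produces $E_1(m)+E_2(m)$, together with the integrals attached to the principal characters. After the substitution $x=4\pi m\sqrt y/c$, those integrals add up to
$$\frac1{2\pi m}\sum_c\frac{\mu(c)\ram_c(m)}{\varphi(c)}\int_0^\infty\widehat\phi\Big(\frac{\log(cx/4\pi m)}{\LL}\Big)\big(\BB_1(x)+\BB_2(x)\big)dx.$$
Here $\BB_1$ yields the second line of \eqref{def M}. The part containing $\BB_2$ is negligible, by repeated integration by parts against $e^{ix}$. The last assertion of the lemma follows from the rapid decay of $\hbar$.
\end{proof}

\section{Evaluation of the main terms}\label{section main}

With $\vartheta(t):=\sum_{p\le t}\log p$, the constants $R_{j,h}$ of \cite{DFS1} are
\begin{align*}
R_{1,h}&=1+\int_0^\infty h\cdot\log-\log(4\pi)+\int_1^\infty\frac{\vartheta(t)-t}{t^2}dt,\\
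R_{j,h}&=\int_1^\infty\Big(\frac{(\log t)^{j-1}}{(j-1)!}-\frac{(\log t)^{j-2}}{(j-2)!}\Big)\frac{\vartheta(t)-t}{t^2}dt\qquad(j\ge2).
\end{align*}
We put
\begin{equation}\label{def R}
R^*_{j,h}:=R_{j,h}+\frac1{(j-1)!}\sum_p(\log p)^j\Big(\sum_{\nu\ge1}\frac{(p-1)\nu^{j-1}}{p^{2\nu}}-\frac1p\Big).
\end{equation}
Next, let
$$Z(s):=\prod_p\Big(1+\frac{p^{-s}}{p-1}\Big),\qquad Z^*(s):=\zeta(2-s)\prod_p\Big(1+\frac{p^{-s}-p^{-1}}{p-1}\Big).$$
Each of these is $\zeta(1+s)$ times a function that is holomorphic and bounded in $|\Re(s)|\le\frac14$ and equals $1$ at $s=0$. We put
\begin{equation}\label{def S}
S^*_{j,h}:=\frac{(-1)^j}{j!}\frac{d^j}{ds^j}\Big(sZ^*(s)(4\pi)^s\widetilde h(1-s)\Big)\Big|_{s=0}.
\end{equation}
The constants $S_{j,h}$ of \cite{DFS1} are given by the same formula with $Z$ in place of $Z^*$.

\begin{lemma}\label{lemma main terms}
We have $\MM(m)\ll m^{-1+\eps}$ for all $m\ge1$. The quantity $\mathcal G+\MM(1)$ equals the right-hand side of \eqref{DFS}, and $\mathcal G+\sum_{m\ge1}\MM(m)/m$ equals the right-hand side of \eqref{main}.
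\end{lemma}

\begin{proof}
For squarefree $c$ we have $|\ram_c(m)|=\varphi((c,m))$, and only $c\ll mK$ occur in \eqref{def M}. This gives the first claim.

By \cite[Lemma 4.1]{DFS1}, which is a consequence of the prime number theorem,
$$\mathcal G+\frac1{\LL}\sum_p\frac{\log p}p\widehat\phi\Big(\frac{\log p}{\LL}\Big)=\widehat\phi(0)+\frac{\phi(0)}2+\sum_{j=1}^J\frac{R_{j,h}\widehat\phi^{(j-1)}(0)}{\LL^j}+O(\LL^{-J-1}).$$
This accounts for the first line of \eqref{def M} when $m=1$. Summing that line against $1/m$ gives
$$\frac1{\LL}\sum_p\sum_{\nu\ge1}\frac{(p-1)\log p}{p^{2\nu}}\widehat\phi\Big(\frac{\nu\log p}{\LL}\Big).$$
We subtract the term $m=1$ and expand $\widehat\phi$ at $0$ in the remaining, rapidly convergent, sum. This replaces $R_{j,h}$ by $R^*_{j,h}$.

We turn to the second line. Comparing Euler factors shows that
$$\sum_{m,c\ge1}\frac{\mu(c)\ram_c(m)}{m^{2-s}c^s\varphi(c)}=Z^*(s)\qquad(0<\Re(s)<1),$$
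and that the terms with $m=1$ sum to $Z(s)$. Let $\Xi(s):=Z^*(s)(4\pi)^s\widetilde h(1-s)$. We substitute $v=4\pi me^y/c$ and apply Mellin inversion to $vh(v)$. The second line of \eqref{def M}, summed against $1/m$, becomes
$$\mp\frac1{\LL}\int_{\mathbb R}\widehat\phi\Big(1+\frac y{\LL}\Big)\kappa(y)dy,\qquad\kappa(y):=\frac1{2\pi i}\int_{(\frac14)}\Xi(s)e^{sy}ds.$$
For $y>0$ we move the contour to $\Re(s)=-\frac14$. This shows that $\kappa_0(y):=\kappa(y)-1_{y>0}\ll e^{-|y|/4}$ for all $y$. Moreover, $\int\kappa_0(y)e^{-sy}dy=\Xi(s)-1/s$ near $s=0$, whence
$$\int_{\mathbb R} y^{j-1}\kappa_0(y)dy=-(j-1)!\,S^*_{j,h}.$$
The function $1_{y>0}$ contributes $\mp\int_1^\infty\widehat\phi$. Expanding $\widehat\phi$ at $1$ in the contribution of $\kappa_0$ gives the remaining terms of \eqref{main}. The same argument with $Z$ in place of $Z^*$ treats $\MM(1)$.
\end{proof}

\section{Sums over Dirichlet characters}\label{section characters}

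Suppose that $\chi'\bmod qr$ is induced by the primitive character $\chi\bmod q$. Then $G(\overline{\chi'})=0$ unless $r$ is squarefree and coprime to $q$, and in that case
\begin{equation}\label{Gauss}
G(\overline{\chi'},a)=G(\overline\chi)\overline\chi(r)\chi(a)\ram_r(a).
\end{equation}
With $w(y):=\sqrt y\,h(4\pi\sqrt y)$, we deduce that
\begin{equation}\label{E1}
E_1(m)=\pm\frac{2\pi}m\sum_{q\ge1}\ \sumstar_{\chi\bmod q}\frac{G(\overline\chi)^2\chi(m^2)}{\varphi(q)}\sum_{r\ge1}\frac{\mu(r)\ram_r(m)\overline\chi(r)^2}{\varphi(r)}\Psi_\chi\Big(\Big(\frac{qrK}m\Big)^2\Big),
\end{equation}
where the star restricts the sum to primitive characters and
$$\Psi_\chi(N):=\sum_p\frac{\chi(p)\log p}pg(p)w\Big(\frac pN\Big)-1_{q=1}\int_0^\infty g(y)w\Big(\frac yN\Big)\frac{dy}y.$$
Only terms with $qr\ll mK^{\sigma-1}$ are non-zero.

Let $N(\beta,T,\chi)$ count the zeros of $L(s,\chi)$ with real part at least $\beta$ and imaginary part in $[-T,T]$. We use two estimates of Heath-Brown, \cite[Theorem 2]{HB1} and \cite[Theorem 3]{HB3}. For $\frac12\le\beta\le1$ and $Q,T\ge1$ they give
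\begin{align}
\sum_{q\le Q}\ \sumstar_{\chi\bmod q}N(\beta,T,\chi)&\ll(Q^2T^{\frac65})^{A(\beta)(1-\beta)+\eps},\qquad A(\beta):=\min\Big(\frac5{3-\beta},\frac{20}9\Big),\label{density}\\
\sum_{q\le Q}\ \sumstar_{\substack{\chi\bmod q\\ \chi\text{ real}}}N(\beta,T,\chi)&\ll Q^{3(1-\beta)+\eps}T^2.\label{density real}
\end{align}

\begin{lemma}\label{lemma density}
For $m\le K^{1/3}$ we have
$$E_1(m)\ll\frac{K^\eps}m\max_{\frac12\le\beta\le\frac78}\Big(\frac{(mK^{\sigma-1})^{2A(\beta)}}{K^{2\sigma}}\Big)^{1-\beta}.$$
When $m=1$, the real characters contribute $O(K^{-1/8+\eps})$ to \eqref{E1}.
\end{lemma}

\begin{proof}
On vertical strips, the Mellin transform of $g(y)w(y/N)$ is $\ll_AN^{\Re(s)}(1+|s|)^{-A}$. The explicit formula for $L(s,\chi)$ therefore gives
$$\Psi_\chi(N)\ll K^\eps N^{-\frac12}+\sum_{\substack{L(\beta+i\gamma,\chi)=0\\ \beta\ge\frac12,\ |\gamma|\le K^\eps}}N^{\beta-1},$$
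and $\beta\le\frac78$ by \eqref{QRH}. The absolute values of the coefficients in the sum over $r$ in \eqref{E1} add up to $O(K^\eps)$. For $Q\le q<2Q$ we have $N\ge(QK/m)^2$. By \eqref{density} and partial summation, these $q$ contribute
$$\ll\frac{K^\eps}m\max_{\frac12\le\beta\le\frac78}\Big(\frac{Q^{2A(\beta)}m^2}{Q^2K^2}\Big)^{1-\beta}.$$
This increases with $Q$, and $Q\ll mK^{\sigma-1}$. For the real characters and $m=1$, we use \eqref{density real} instead and obtain $K^\eps\max_\beta(Q/K^2)^{1-\beta}$ with $Q\le K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem weighted}(i)]
If $\sigma<\frac{20}{11}$, then $\frac{40}9(\sigma-1)<2\sigma$. Lemma \ref{lemma density} then bounds $E_1(1)$ by a negative power of $K$. We conclude by \eqref{weighted reduction} and Lemmas \ref{lemma twisted} and \ref{lemma main terms}.
\end{proof}

Under the Riemann Hypothesis we also exploit cancellation in the sum over $m$.

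\begin{lemma}\label{lemma GRH}
Assume the Riemann Hypothesis for Dirichlet $L$-functions. For $Y\le K^{1/3}$, $|\alpha_m|\le1$ and $i=1,2$, we have
$$\sum_{m\le Y}\frac{\alpha_m}mE_i(m)\ll Y^{\frac12}K^{\sigma-2+\eps}.$$
\end{lemma}

\begin{proof}
We restrict to $M\le m<2M$, and split $\BB_2$ smoothly into dyadic pieces. Let $W$ be either $\BB_1$ or one of these pieces. Then $W$ is supported on $x\asymp X$ and satisfies
$$x^jW^{(j)}(x)\ll_j XK^{-2}T^{j-\frac12}\qquad(j\ge0),$$
where $(X,T)=(K,1)$ in the first case and $T=X$ in the second. Only $c\le C$ contribute, for some $C\asymp MK^\sigma/X$. In both cases $CT\gg M$.

We write $W(x)=\frac1{2\pi}\int\widetilde W(it)x^{-it}dt$. The range $|t|>T_1:=TK^\eps$ is negligible, and $\int|\widetilde W(it)|^2dt\ll X^2K^{-4}T^{-1}$ by Plancherel's theorem. In the remaining range, the Riemann Hypothesis gives $\Delta_\chi[y^{-it/2}]\ll K^\eps$. Since $|G(\overline\chi)|\le\sqrt c$, the Cauchy--Schwarz inequality bounds our sum by $K^\eps XK^{-2}(C\Sigma/T)^{1/2}$, where
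\begin{align*}
\Sigma&:=\sum_{c\le C}\frac1{c\varphi(c)}\sum_{\chi\bmod c}\int_{-T_1}^{T_1}\Big|\sum_m\frac{\alpha_mG(\overline\chi,m^2)}{m^{1+it}}\Big|^2dt\\
&\le\sum_{c\le C}\frac1c\sum_{x\bmod c}\int_{-T_1}^{T_1}\Big|\sum_m\frac{\alpha_m}{m^{1+it}}e\Big(\frac{m^2x}c\Big)\Big|^2dt.
\end{align*}
We majorize the indicator function of $[-T_1,T_1]$ by $\Phi(t/T_1)$, where $\widehat\Phi$ has compact support, and open the square. This gives
$$\Sigma\ll\frac{T_1}{M^2}\#\Big\{(c,m_1,m_2):c\le C,\ c\mid m_1^2-m_2^2,\ |m_1-m_2|\ll\frac M{T_1}\Big\}\ll K^\eps\Big(\frac{CT}M+1\Big).$$
As $CT\gg M$, our sum is $\ll K^\eps XCK^{-2}M^{-1/2}\ll M^{1/2}K^{\sigma-2+\eps}$.
\end{proof}

\section{$1$-level density: Removing the harmonic weights}\label{section weights}

We first collect some standard facts. The large sieve of Deshouillers and Iwaniec \cite[Theorem 2]{DI} gives
\begin{equation}\label{DI}
\Big\|\sum_{n\le N}a_n\lambda_f(n)\Big\|_2^2\ll N^\eps\Big(1+\frac N{K^2}\Big)\sum_n|a_n|^2.
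\end{equation}
Together with the approximate functional equation, this implies that
\begin{equation}\label{fourth}
\|L(\tfrac12+it,f)\|_4\ll K^\eps(1+|t|).
\end{equation}
By the Hecke relations, the product of $\sum_{n\le N}a_n\lambda_f(n)$ and $\sum_{n\le N'}b_n\lambda_f(n)$ is $\sum_{l\le NN'}c_l\lambda_f(l)$, where $c_l=\sum_{uv=l}\sum_da_{ud}b_{vd}$. The Cauchy--Schwarz inequality shows that
\begin{equation}\label{product}
\sum_l|c_l|^2\ll(NN')^\eps\sum_n|a_n|^2\sum_n|b_n|^2.
\end{equation}
If $(a_n)$ and $(b_n)$ are supported on squares, then so is $(c_l)$.

\begin{lemma}\label{lemma decomposition}
We can write $\PP=\PP_1+\PP_2$, where
$$\|\PP_1\|_1\ll K^\eps,\qquad\|\PP_1\|_\infty\ll K^{\sigma+\eps},\qquad\|\PP_2\|_{6/5}\ll K^{\sigma-\frac53+\eps}.$$
Under the Lindel\"of Hypothesis for $L(s,f)$ we can take $\PP_2=0$.
\end{lemma}

\begin{proof}
Let $\mu_f(n)$ be the coefficients of $1/L(s,f)$. They equal $\mu(a)\lambda_f(a)$ if $n=ab^2$ with $ab$ squarefree, and they vanish otherwise. Let $\mu_f'$ be the restriction of $\mu_f$ to $n\le K$. On integers up to $K^4$, Heath-Brown's identity \cite{HB2} for $L(s,f)$ reads
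$$\Lambda_f=\sum_{j=1}^4(-1)^{j-1}\binom4j(\mu_f')^{*j}*\lambda_f^{*(j-1)}*(\lambda_f\log).$$
We localize each variable smoothly to a dyadic range $n_i\asymp N_i\ge1$. Only boxes with $\prod N_i\ll K^{2\sigma}$ occur. We then write $g(n)=\int\phi(\xi)n^{-\pi i\xi/\LL}d\xi$. In this way $\PP$ becomes a sum of $O(\LL^8)$ integrals, against $\phi(\xi)d\xi$, of products $F=\prod_iF_i$ of at most eight Dirichlet polynomials on the critical line.

Each $F_i$ has the form $\sum_{n\ll N_i}a_n\lambda_f(n)$ with $a_n\ll K^\eps n^{-1/2}$. In particular $F\ll K^{\sigma+\eps}$. We also have $\|F_i\|_4\ll K^\eps(1+|\xi|)$. For the factors coming from $\mu_f'$ this follows from \eqref{DI} and \eqref{product}. For the others it follows from Mellin inversion and \eqref{fourth}.

For a set $I$ of indices, put $F_I:=\prod_{i\in I}F_i$ and $N_I:=\prod_{i\in I}N_i$. Call $I$ \emph{short} if $N_I\le K^2$, and \emph{long} otherwise. By \eqref{DI} and \eqref{product}, $\|F_I\|_2^2\ll K^\eps$ if $I$ is short, and $\|F_I\|_2^2\ll N_IK^{-2+\eps}$ if $I$ is long.

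Suppose that there is a short set whose complement is short or has at most two elements. Then H\"older's inequality gives $\|F\|_1\ll K^\eps(1+|\xi|)^2$, and we assign the box to $\PP_1$.

Suppose now that there is no such set. Then the set of all indices is long, and we let $I$ be a minimal long set. Its complement is short because $\sigma<2$, so $I$ has at least three elements. Pick distinct $a,b\in I$. Since $I\setminus\{a\}$ and $I\setminus\{b\}$ are short, the five sets
$$I,\qquad I,\qquad I^c\cup\{a\},\qquad I^c\cup\{b\},\qquad\{a,b\}^c$$
are all long. Denote them by $I_1,\dots,I_5$. Every index lies in exactly three of them. Hence, by H\"older's inequality,
$$\langle|F|^{\frac65}\rangle=\Big\langle\prod_{\nu=1}^5|F_{I_\nu}|^{\frac25}\Big\rangle\le\prod_{\nu=1}^5\|F_{I_\nu}\|_2^{\frac25}\ll K^{\frac{6\sigma-10}5+\eps}.$$
We assign these boxes to $\PP_2$.

Under the Lindel\"of Hypothesis, we use the identity with $\lceil4/(2-\sigma)\rceil$ terms and with $\mu_f$ truncated at $K^{2-\sigma}$. The factors coming from $\lambda_f$ and $\lambda_f\log$ are then $\ll K^\eps(1+|\xi|)$. The remaining factors can be arranged in two groups of length $O(K^2)$. So every box can be assigned to $\PP_1$.
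\end{proof}

Part (i) of the next lemma is a holomorphic analogue of a case of \cite{Y}. The Kloosterman sums are analysed as in \cite{IM,Y}. Part (ii) follows the method of \cite{DK}.

\begin{lemma}\label{lemma sym}
Let $F(f)=\sum_{n\le N}a_n\lambda_f(n^2)$ with $\sum|a_n|^2=1$.
\begin{enumerate}
\item[(i)] If $N\ll K^2$, then $\|F\|_2^2\ll K^\eps(1+N/K)$.
\item[(ii)] If $N\ge K^{16}$, then $\|F\|_2^2\ll N^{1+\eps}K^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $a_n$ is supported on $N/2<n\le N$. By positivity we may sum over all even $k$. We apply the Petersson formula and the second estimate of Lemma \ref{lemma Bessel}, with $x=4\pi mn/c$. The diagonal contributes $O(1)$. By the Weil bound, the error term contributes $\ll N^3K^{-5+\eps}\ll NK^{-1+\eps}$.

In the main term we may restrict to $c\le C:=N^2K^{-2+\eps}$. We separate $m$ and $n$ in $\hbar(K^2/x)$ by Mellin inversion, at bounded cost, and sort $m$ and $n$ into classes modulo $c$. The main term is then
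\begin{equation}\label{sym main}
\ll\frac1N\sum_{c\le C}c^{-\frac12}\Big(1+\frac Nc\Big)\|\mathcal K_{c,1}\|,
\end{equation}
where $\|\cdot\|$ is the operator norm and, for $(u,d)=1$,
$$\mathcal K_{d,u}:=\Big(S(um^2,un^2;d)\,e\Big(\frac{2umn}d\Big)\Big)_{m,n\bmod d}.$$
By the Chinese remainder theorem, $\mathcal K_{c,1}$ is a tensor product of matrices $\mathcal K_{d,u}$, with $d$ running over the prime powers exactly dividing $c$.

The mean value of $(m^2,n^2,d)$ over $m,n\bmod d$ is at most $\tau(d)$. The Weil bound and the Hilbert--Schmidt norm therefore give $\|\mathcal K_{d,u}\|\le(d\tau(d))^{3/2}$.

For a prime $d=p$ we can do better. The row and column indexed by $0$ have norm $O(p)$. The other entries equal $\mathcal K(mn)$, where
$$\mathcal K(v):=\sumstar_{x\bmod p}e\Big(\frac{uv(x+1)^2\overline x}p\Big).$$
The singular values of this block are the numbers $|\sum_v\chi(v)\mathcal K(v)|$ for $\chi\bmod p$. The sum equals $1$ when $\chi$ is principal. Otherwise it equals $G(\chi)\overline\chi(u)\sum_x\chi(x)\overline\chi(x+1)^2$, which is at most $p$ in absolute value, as the last sum is a Jacobi sum. Hence $\|\mathcal K_{p,u}\|\ll p$.

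We conclude that $\|\mathcal K_{c,1}\|\ll c^{1+\eps}c_2^{1/2}$, where $c_2$ is the powerful part of $c$. Since $C\ll NK^\eps$, the expression \eqref{sym main} is
$$\ll K^\eps\sum_{c\le C}(c_2/c)^{\frac12}\ll K^\eps C^{\frac12}\ll NK^{-1+\eps}.$$

(ii) Let $f\ne f'$ have weights $O(K)$. By Deligne's bound, the series $\sum_n\lambda_f(n^2)\lambda_{f'}(n^2)n^{-s}$ equals $L(s,\sym f\times\sym f')$ times an Euler product that is holomorphic and bounded for $\Re(s)\ge\frac34$. Distinct forms of level $1$ have distinct cuspidal symmetric squares (see \cite{DK} and its appendix), so this $L$-function is entire. The convexity bound on $\Re(s)=\frac34$ gives
$$\sum_n\lambda_f(n^2)\lambda_{f'}(n^2)e^{-n/N}\ll K^2N^{\frac34}.$$
For $f=f'$ the sum is $O(N^{1+\eps})$. There are $O(K^2)$ forms, so duality gives $\sum_f|F(f)|^2\ll N^{1+\eps}+K^4N^{3/4}$. It remains to use the bound $\omega_f\ll K^{-1+\eps}$ of \cite{HL}.
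\end{proof}

Let $Z_f(s):=\sum_m\lambda_f(m^2)m^{-s}=L(s,\sym f)/\zeta(2s)$. Fix $0<y\le\frac13$, put $Y:=K^y$, and define
$$\RR(f):=Z_f(1)-\sum_m\frac{\lambda_f(m^2)}mV\Big(\frac mY\Big).$$

\begin{lemma}\label{lemma tail}
We have $\|\RR\|_6\ll K^\eps Y^{-1/2}$. With $j:=\lceil17/y\rceil$, we also have $\|\RR\|_{2j}\ll K^{-1/j+\eps}$.
\end{lemma}

\begin{proof}
Mellin inversion and the convexity bound for $L(s,\sym f)$ on $\Re(s)=\frac12+\eps$ give
$$Z_f(1)=\sum_m\frac{\lambda_f(m^2)}mV\Big(\frac m{K^2}\Big)+O(K^{-\frac12+\eps}).$$
It is therefore enough to treat sums $\RR_M=\sum_{M\le m<2M}\alpha_m\lambda_f(m^2)/m$, with $|\alpha_m|\le1$ and $Y/2\le M\le K^2$. These are $O(K^\eps)$. By \eqref{product}, for fixed $\nu$ we have
$$\RR_M^\nu=\sum_{n\ll M^\nu}b_n\lambda_f(n^2),\qquad\sum_n|b_n|^2\ll K^\eps M^{-\nu}.$$
If $M^\nu\le K^2$, then Lemma \ref{lemma sym}(i) gives $\langle|\RR_M|^{2\nu}\rangle\ll K^\eps(M^{-\nu}+K^{-1})$. We take $\nu=3$ when $M\le K^{1/2}$, $\nu=2$ when $K^{1/2}<M\le K$, and $\nu=1$ when $M>K$. In each case we obtain $\langle|\RR_M|^6\rangle\ll K^\eps Y^{-3}$. With $\nu=j$, Lemma \ref{lemma sym}(ii) gives $\langle|\RR_M|^{2j}\rangle\ll K^{-2+\eps}$.
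\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem unweighted}]
In cases (i), (ii) and (iii) we have $\sigma<\frac74$, $\sigma<\frac{11}6$ and $\sigma<2$ respectively. We choose $y=\frac16$, $y=\frac13$ and $y=\min(\frac13,2-\sigma)$ respectively.

We have $\omega_fZ_f(1)=12/(k-1)$ by \cite[Lemma 2.5]{ILS}. Also $|B_k|=k/12+O(1)$ and $Z_f(1)\ll K^\eps$. Lemma \ref{lemma decomposition} gives $\|\PP\|_1\ll K^{1/3}$. Hence \eqref{explicit} yields
\begin{equation}\label{unweighted reduction}
\Npm=\mathcal G-\frac1{\LL}\sum_m\frac{V(m/Y)}m\langle\lambda_f(m^2)\PP(f)\rangle-\frac{\langle\RR\PP\rangle}{\LL}+O(K^{-\frac12}).
\end{equation}
By H\"older's inequality and Lemmas \ref{lemma decomposition} and \ref{lemma tail},
$$\langle|\RR\PP_1|\rangle\le\|\RR\|_{2j}\|\PP_1\|_1^{1-\frac1{2j}}\|\PP_1\|_\infty^{\frac1{2j}}\ll K^{\frac{\sigma-2}{2j}+\eps},\qquad
\langle|\RR\PP_2|\rangle\ll K^{\sigma-\frac53-\frac y2+\eps}.$$
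The first exponent is negative. So is the second in cases (i) and (ii), and in case (iii) we have $\PP_2=0$.

To the sum over $m$ in \eqref{unweighted reduction} we apply Lemma \ref{lemma twisted}. Its error terms add up to $O(K^{-1/3+\eps}+YK^{2\sigma-4})$, and $y<4-2\sigma$ in all three cases. By Lemma \ref{lemma main terms}, the quantity $\mathcal G+\sum_mV(m/Y)\MM(m)/m$ equals the right-hand side of \eqref{main}.

It remains to bound $\sum_mV(m/Y)E_i(m)/m$ by a negative power of $K$. In cases (ii) and (iii) this follows from Lemma \ref{lemma GRH}, again because $y<4-2\sigma$.

In case (i) we have $mK^\sigma\le K^{23/12}$, so $E_2(m)\ll K^{-1}$. For $E_1(m)$ we apply Lemma \ref{lemma density} with $\sigma=\frac74$. For each $\beta$ the bound is monotonic in $m$, so it suffices to consider $m=1$ and $m=K^{1/6}$. The case $m=1$ is acceptable because $\frac74<\frac{20}{11}$. For $m=K^{1/6}$ and $t=1-\beta$, the exponent of $K$ is, up to $\eps$, at most
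$$t\Big(\frac{55}{6(2+t)}-\frac72\Big)-\frac16=-\frac{21t^2-12t+2}{6(2+t)}.$$
This is negative, since the numerator has no real root.
\end{proof}

\section{$1$-level density with harmonic weights: Extended support}\label{section extended}

In this section $\theta:=\frac{17}{36}$, the number $\delta\in(0,\frac1{100})$ is fixed, and $P$ is large. We let $Q\ge1$ satisfy $Q^2\le P^{\theta-3\delta}$, and we denote by $\XX$ the set of primitive characters of conductor in $[2,Q]$. The first lemma is a variant of inequalities of Bombieri--Davenport \cite{BD} and Gallagher \cite{G}.

\begin{lemma}\label{lemma BD}
Let $z\ge1$. Let $(a_n)$ be a finite sequence supported on integers $n\ge Q^2z^2$ with no prime factor $\le z$. Then, uniformly in $t_0\in\mathbb R$,
$$\sum_{\chi\in\XX}\int_{t_0}^{t_0+1}\Big|\sum_n\frac{a_n\chi(n)}{n^{1+it}}\Big|^2dt\ll\frac1{\log(2z)}\sum_n\frac{|a_n|^2}n.$$
\end{lemma}

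\begin{proof}
Put $b_n:=a_nn^{-1-it_0}$. By \cite[Theorem 1]{G}, the integral is $\ll\int_0^\infty|\sum_{x<n\le ex}b_n\chi(n)|^2\frac{dx}x$. For $r\le z$ we have $\ram_r(n)=\mu(r)$ on the support of $(b_n)$. Hence \eqref{Gauss}, orthogonality modulo $qr$ and the additive large sieve give
$$\sum_{q\le Q}\frac q{\varphi(q)}\sum_{\substack{r\le z\\(r,q)=1}}\frac{\mu^2(r)}{\varphi(r)}\ \sumstar_{\chi\bmod q}\Big|\sum_{x<n\le ex}b_n\chi(n)\Big|^2\ll(x+Q^2z^2)\sum_{x<n\le ex}|b_n|^2.$$
The weight attached to each $q$ is at least $\sum_{r\le z}1/r$. Integrating over $x$ completes the proof.
\end{proof}

Littlewood's classical argument turns \eqref{QRH} into the following bounds, for non-principal $\chi\bmod q$:
\begin{align}
L(s,\chi)^{\pm1}&\ll\big(q(2+|\Im(s)|)\big)^\eps\qquad(\Re(s)\ge\tfrac78+\eps),\label{Littlewood}\\
L(1+it,\chi)&\ll\log\log(3q)+\log(2+|t|).\label{Littlewood 1}
\end{align}
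For \eqref{Littlewood 1}, note that $\psi(x,\chi)\ll x^{7/8}\log^2(qx)$. The Euler product can therefore be truncated at $((2+|t|)\log q)^{20}$.

We also use two theorems of Huxley. The first is the eighth moment bound \cite[Theorem 7.34]{IK}
\begin{equation}\label{eighth}
\sum_{\chi\in\XX}|L(\tfrac12+it,\chi)|^8\ll\big(Q(1+|t|)\big)^{2+\eps}.
\end{equation}
The second is his large values theorem \cite[Theorem 9.18]{IK}. If $|\sum_{n\le N}a_n\chi(n)|\ge U$ for $R$ characters $\chi\in\XX$, and $G_0:=\sum|a_n|^2$, then
\begin{equation}\label{Huxley}
R\ll(QN)^\eps\big(G_0NU^{-2}+G_0^3NQ^2U^{-6}\big).
\end{equation}

\begin{lemma}\label{lemma trilinear}
Let $M_1,M_2,M_3\ge1$ satisfy $M_1,M_2\ll P^\theta$, $M_3\ll P^2$ and $M_1M_2M_3\gg P^{1+\delta}$. Let
$$A_i(\chi)=\sum_{n\asymp M_i}\frac{a_i(n)\chi(n)}n\quad(i=1,2),\qquad A_3(\chi)=\sum_n\frac{a_3(n)\chi(n)}{n^{1+it}}W\Big(\frac n{M_3}\Big).$$
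Here $a_1(n),a_2(n)\ll P^\eps$, and $W$ is a fixed smooth function with compact support in $\mathbb R_{>0}$. Assume either that $a_3=1$, or that $a_3=\mu$ and $M_3\ll P^{1/9}$. Then
$$\sum_{\chi\in\XX}|A_1A_2A_3(\chi)|\ll(1+|t|)P^{-\delta/4}.$$
\end{lemma}

\begin{proof}
We divide $A_3$ by $1+|t|$. This makes all bounds below uniform in $t$. The characters for which some $|A_i|<P^{-1}$ are negligible. We split the others into $O((\log P)^3)$ classes on which $|A_i|\asymp P^{-u_i}$. Consider a class of size $P^s$, and write $M_i=P^{m_i}$. Up to errors $O(\eps)$ in the exponents, which we suppress, it suffices to show that
\begin{equation}\label{goal}
u_1+u_2+u_3\ge s+\delta/3.
\end{equation}
We have $m_3\ge1-2\theta=\frac1{18}$. Also
\begin{equation}\label{u3}
u_3\ge\frac{m_3}8\ge\frac1{144},\qquad u_3\ge\frac{m_3}2+\frac{s-\theta}8.
\end{equation}
The first of these follows from \eqref{Littlewood}. The second follows from \eqref{eighth} if $a_3=1$. If $a_3=\mu$, it follows from the large sieve applied to $A_3^4$, since $\frac49<\theta$.

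Suppose first that $s\ge\frac14$. The large sieve gives $u_i\ge(s+m_i-\theta)/2$ for $i=1,2$. With \eqref{u3}, this yields
$$u_1+u_2+u_3\ge s+\frac{1+\delta}2-\theta+\frac{1/4-\theta}8=s+\frac\delta2.$$

Now suppose that $s<\frac14$. For $i=1,2$, the bound \eqref{Huxley} gives $s\le\max(2u_i,\theta-2m_i+6u_i)$. Equivalently,
$$u_i\ge\frac s2-\frac{d_i}3,\qquad d_i:=\max\Big(0,s+\frac\theta2-m_i\Big).$$
So \eqref{goal} will follow once we show that $3u_3\ge d_1+d_2+\delta$. If $d_1=d_2=0$, this is contained in \eqref{u3}.

Otherwise, say $d_1>0$. Since $s<\frac14$, we have $s-\frac\theta2\le\frac s{18}$, and hence $d_2\le\theta-m_2+\frac s{18}$. It follows that
\begin{equation}\label{deficit}
d_1+d_2+\delta\le m_3+\frac{19s}{18}-\frac7{24}.
\end{equation}
Applying \eqref{Huxley} to $A_3^4$, we find that $3u_3\ge m_3+\frac{s-\theta}8$ or $u_3\ge\frac s8$. In the second case we add twice the last inequality of \eqref{u3}. In both cases
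$$3u_3\ge m_3+\min\Big(\frac{s-\theta}8,\frac{3s-2\theta}8\Big).$$
At $s=\frac14$, this bound and the right-hand side of \eqref{deficit} both equal $m_3-\frac1{36}$. The latter has the larger slope in $s$, so it is the smaller of the two for $s<\frac14$.
\end{proof}

\begin{proposition}\label{proposition mean value}
Let $g_0$ be a fixed smooth function supported in $[1+\delta,2]$, and let
$$\mathcal S(t,\chi):=\sum_p\frac{\chi(p)\log p}{p^{1+it}}g_0\Big(\frac{\log p}{\log P}\Big).$$
There is an absolute constant $A$ such that, for all $t_0\in\mathbb R$,
$$\sum_{\chi\in\XX}\int_{t_0}^{t_0+1}|\mathcal S(t,\chi)|dt\ll_{\delta,g_0}(1+|t_0|)(\log\log P)^A.$$
\end{proposition}

\begin{proof}
By the \emph{norm} of a function of $(t,\chi)$ we mean $\sum_{\chi\in\XX}\int_{t_0}^{t_0+1}|\cdot|\,dt$. Put $\ell(n):=\log n/\log P$, $\omega:=(\log\log P)^2$ and $z:=P^{1/\omega}$. Let $\varrho$ be the indicator function of the integers with no prime factor $\le z$.

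Higher prime powers have norm $\ll Q^2P^{-1/2+\eps}$. We may therefore replace the sum over $p$ by a sum weighted by $\Lambda(n)\varrho(n)$. Let $\mu_0(n):=\mu(n)V_0(\ell(n))$, where $V_0$ is smooth, equals $1$ up to $\frac1{10}$, and vanishes beyond $\frac19$. On integers up to $P^2$, Heath-Brown's identity gives
$$\Lambda=\sum_{j=1}^{20}(-1)^{j-1}\binom{20}j\mu_0^{*j}*1^{*(j-1)}*\log.$$
We multiply by the completely multiplicative function $\varrho$ and write $\log n=\ell(n)\log P$. We then apply a fixed smooth partition of unity in the variables $\ell(n_i)$. Our sum becomes $\log P$ times a linear combination of $O(1)$ sums
$$\Sigma=\sum_{n_1,\dots,n_r}\Phi\big(\ell(n_1),\dots,\ell(n_r)\big)\prod_{i=1}^r\frac{f_i(n_i)\varrho(n_i)\chi(n_i)}{n_i^{1+it}}.$$
Here $r\le40$, each $f_i$ is $1$ or $\mu$, and $\Phi\in C_c^\infty(\mathbb R^r)$ does not depend on $P$. There are numbers $\alpha_i\ge0$ such that every non-zero term satisfies
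$$\alpha_i\le\ell(n_i)\le\alpha_i+\frac\delta{40},\qquad P^{1+\delta}\le n_1\cdots n_r\le P^2,\qquad n_i\le P^{\frac19}\ \text{ if }f_i=\mu.$$
In particular, we may assume that $\sum\alpha_i\ge1$. We must show that $\Sigma$ has norm $\ll(1+|t_0|)\omega^{O(1)}/\log P$.

In each case below we first record the ranges of the variables, and then remove $\Phi$ by Fourier inversion. This twists each $n_i$ by $n_i^{2\pi i\xi_i/\log P}$, and the integral over $\xi$ is weighted by the rapidly decaying function $\widehat\Phi$.

\emph{Case 1: for some set $I$, both $\sum_{i\in I}\alpha_i$ and $\sum_{i\notin I}\alpha_i$ are at least $\theta-2\delta$.} We obtain a product of two polynomials supported in $[P^{\theta-2\delta},P^3]$, with coefficients bounded by $\varrho(n)\tau_{40}(n)$. We have
$$\sum_{n\le P^3}\frac{\varrho(n)\tau_{40}(n)^2}n\ll\prod_{z<p\le P^3}\Big(1+\frac{1600}p\Big)\ll\omega^{1600}.$$
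By the Cauchy--Schwarz inequality and Lemma \ref{lemma BD}, the norm of $\Sigma$ is $\ll\omega^{1601}/\log P$.

\emph{Case 2: there is no such set.} Let $i$ be the least index with $\alpha_1+\dots+\alpha_i\ge\theta-2\delta$. Then $\alpha':=\sum_{j<i}\alpha_j$ and $\sum_{j>i}\alpha_j$ are both less than $\theta-2\delta$. Put $n':=\prod_{j<i}n_j$, $n'':=\prod_{j>i}n_j$ and $D:=P^{\theta-\delta-\alpha'}$. Then
$$D\ge P^\delta,\qquad P^{\theta-\delta}\le n'D\le P^\theta,\qquad n''\le P^\theta.$$
We have $f_i\varrho=b*f_i$, where $b$ is the restriction to $z$-smooth numbers of $\mu$ (if $f_i=1$) or of $1$ (if $f_i=\mu$). Accordingly we write $n_i=dl$, with weight $b(d)f_i(l)$.

Consider the terms with $d\le D$. We split $n'd$ and $n''$ into dyadic ranges, and $l$ into smooth dyadic ranges. Lemma \ref{lemma trilinear} applies to these three variables. These terms thus have norm $\ll(1+|t_0|)P^{-\delta/5}$.

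Now consider the terms with $d>D$. Let $P^+$ and $P^-$ denote the largest and smallest prime factor, with $P^-(1):=\lfloor z\rfloor$. There is a unique factorization $d=d_1d_2$ with
$$d_1/P^+(d_1)\le D<d_1,\qquad P^+(d_1)\le P^-(d_2).$$
When $f_i=1$, we make the last inequality strict, so that $b(d)=b(d_1)b(d_2)$ in all cases. We detect this inequality by
$$\int_0^1e\big((P^-(d_2)-P^+(d_1))x\big)\sum_{j}e(-jx)\,dx,$$
where $0\le j\le z$, or $1\le j\le z$ in the strict case. This costs a factor $O(\log z)$.

We obtain a product of two polynomials with divisor-bounded coefficients. Their variables are $n'd_1\in[P^{\theta-\delta},P^\theta z]$ and $d_2ln''\in[P^\theta,P^2]$. By Rankin's trick with exponent $1/\log z$, the coefficients $a_n$ of the first polynomial satisfy
$$\sum_n\frac{|a_n|^2}n\ll(\log P)^{O(1)}\sum_{\substack{d_1>P^\delta\\ P^+(d_1)\le z}}\frac{\tau(d_1)}{d_1}\ll(\log P)^{O(1)}e^{-\delta\omega}.$$
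We apply Lemma \ref{lemma BD}, with $1$ in place of $z$, to both polynomials. The norm of these terms is $\ll(\log P)^{O(1)}e^{-\delta\omega/2}\ll1/\log P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem weighted}(ii)]
Here $\sigma<\frac{36}{19}$, that is, $1-\sigma^{-1}<\theta$. By \eqref{weighted reduction} and Lemmas \ref{lemma twisted} and \ref{lemma main terms}, it suffices to show that $E_1(1)\ll(\log\log K)^{A+2}$. The real characters in \eqref{E1} were treated in Lemma \ref{lemma density}, so we consider only non-real $\chi$.

Only primes $p\gg K^2$ occur. By a fixed smooth partition of unity, we may replace $\widehat\phi$ by a smooth function supported in $[u,u+\delta]$, where $\frac12\le u\le\sigma$. Then $q^2\ll K^{2(u+\delta-1)}$. Define $P$ by $P^{1+\delta}=K^{2u}$. If $\delta$ is small enough in terms of $\sigma$, then $q^2\le P^{\theta-3\delta}$, and $g(p)=g_0(\log p/\log P)$ for a function $g_0$ as in Proposition \ref{proposition mean value}.

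We keep this restriction on $q$, sum over all $r$, and apply Mellin inversion to $w$ on the line $\Re(s)=-1$. The sum over $r$ becomes
$$Z_\chi(s):=\prod_p\Big(1+\frac{\overline\chi(p)^2p^{2s}}{p-1}\Big).$$
This is $L(1-2s,\overline\chi^2)$ times a function that is holomorphic and uniformly bounded for $\Re(s)\le0$. As $\chi$ is not real, there is no pole, and we may move the contour to $\Re(s)=0$. Now \eqref{Littlewood 1} and the bound $q/\varphi(q)\ll\log\log K$ show that the non-real characters contribute
$$\ll\sum_{\substack{\chi\in\XX\\ \chi\text{ non-real}}}\frac q{\varphi(q)}\int_{\mathbb R}\big|\widetilde w(it)Z_\chi(it)\mathcal S(t,\chi)\big|dt\ll(\log\log K)^2\sum_{\chi\in\XX}\int_{\mathbb R}\frac{|\mathcal S(t,\chi)|}{(1+|t|)^3}dt.$$
By Proposition \ref{proposition mean value}, this is $O((\log\log K)^{A+2})$.
\end{proof}

\begin{thebibliography}{CDFMS}

\bibitem[BBLL]{BBLL} J. Bober, A. R. Booker, M. Lee, D. Lowry-Duda, \emph{Murmurations of modular forms in the weight aspect}, arXiv:2310.07746.

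\bibitem[BD]{BD} E. Bombieri, H. Davenport, \emph{On the large sieve method}, in Abhandlungen aus Zahlentheorie und Analysis, VEB Deutscher Verlag der Wissenschaften, Berlin, 1968.

\bibitem[CDFMS]{CDFMS} M. \v Cech, L. Devin, D. Fiorilli, K. Matom\"aki, A. S\"odergren, \emph{Low-lying zeros in families of Maass form $L$-functions: an extended density theorem}, arXiv:2505.18712.

\bibitem[CLM]{CLM} V. Chandee, X. Li, M. B. Milinovich, \emph{One-level densities of large even and odd orthogonal families of automorphic $L$-functions}, arXiv:2605.17012.

\bibitem[DI]{DI} J.-M. Deshouillers, H. Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. \textbf{70} (1982), 219--288.

\bibitem[DFS1]{DFS1} L. Devin, D. Fiorilli, A. S\"odergren, \emph{Low-lying zeros in families of holomorphic cusp forms: the weight aspect}, arXiv:1911.08310. We follow the numbering of the November 2019 version.

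\bibitem[DFS2]{DFS2} L. Devin, D. Fiorilli, A. S\"odergren, \emph{Extending the unconditional support in an Iwaniec--Luo--Sarnak family}, arXiv:2210.15782.

\bibitem[DPR]{DPR} S. Drappeau, K. Pratt, M. Radziwi\l\l, \emph{One-level density estimates for Dirichlet $L$-functions with extended support}, Algebra Number Theory \textbf{17} (2023).

\bibitem[DK]{DK} W. Duke, E. Kowalski, \emph{A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations}, with an appendix by D. Ramakrishnan, Invent. Math. \textbf{139} (2000), 1--39.

\bibitem[G]{G} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. \textbf{11} (1970), 329--339.

\bibitem[HB1]{HB1} D. R. Heath-Brown, \emph{The density of zeros of Dirichlet's $L$-functions}, Canad. J. Math. \textbf{31} (1979), 231--240.

\bibitem[HB2]{HB2} D. R. Heath-Brown, \emph{Prime numbers in short intervals and a generalized Vaughan identity}, Canad. J. Math. \textbf{34} (1982), 1365--1377.

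\bibitem[HB3]{HB3} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. \textbf{72} (1995), 235--275.

\bibitem[HL]{HL} J. Hoffstein, P. Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, Ann. of Math. \textbf{140} (1994), 161--181.

\bibitem[IK]{IK} H. Iwaniec, E. Kowalski, \emph{Analytic number theory}, AMS Colloquium Publications 53, 2004.

\bibitem[ILS]{ILS} H. Iwaniec, W. Luo, P. Sarnak, \emph{Low lying zeros of families of $L$-functions}, Publ. Math. IH\'ES \textbf{91} (2000), 55--131.

\bibitem[IM]{IM} H. Iwaniec, P. Michel, \emph{The second moment of the symmetric square $L$-functions}, Ann. Acad. Sci. Fenn. Math. \textbf{26} (2001), 465--482.

\bibitem[KS]{KS} N. M. Katz, P. Sarnak, \emph{Zeroes of zeta functions and symmetry}, Bull. Amer. Math. Soc. \textbf{36} (1999), 1--26.

\bibitem[KM]{KM} E. Kowalski, P. Michel, \emph{The analytic rank of $J_0(q)$ and zeros of automorphic $L$-functions}, Duke Math. J. \textbf{100} (1999), 503--542.

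\bibitem[L1]{L1} B. Liu, \emph{Improved zero-free half-planes for the quasi-Riemann hypothesis}, arXiv:2610.12234.

\bibitem[L2]{L2} B. Liu, \emph{On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet $L$-functions}, arXiv:2611.38136.

\bibitem[O]{O} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 30 September 2026, \texttt{github.com/openai/math}.

\bibitem[Y]{Y} M. P. Young, \emph{On the spectral large sieve inequality for symmetric-squares}, Forum Math. \textbf{35} (2023).

\end{thebibliography}

\end{document}
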